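# A short proof of Torres's theorem on symplectic 4-manifolds with abelian fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Torres's geography and botany theorem for irreducible symplectic 4-manifolds with negative signature and abelian fundamental group on at most two generators. The proof starts from products of surfaces. It quotes no exotic manifold and no presentation of the group of a torus complement. A knot surgery in a lens space supplies the group, the homeomorphism type and the infinite families at once. This also repairs one case of the original argument and removes its restriction to odd primes.

## 1. The theorem

Write $\mathbb Z_p=\mathbb Z/p\mathbb Z$, so that $\mathbb Z_0=\mathbb Z$ and $\mathbb Z_1=0$. As usual $c_1^2=2e+3\sigma$ and $\chi_h=(e+\sigma)/4$, so $\sigma=c_1^2-8\chi_h$. For $p,q\ge1$, let $L_{p,q}$ be obtained from $L(p,1)\times S^1$ by surgery on a loop representing $q$ times the circle factor. Then $L_{1,1}=S^4$, and we write $L_p=L_{p,1}$.

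A homeomorphism type has the *$\infty$-property* if it contains a minimal symplectic manifold and infinitely many pairwise nondiffeomorphic minimal nonsymplectic ones. It has the *$\infty^2$-property* if it also contains infinitely many pairwise nondiffeomorphic irreducible symplectic ones.

**Theorem.** *Let $c,\chi$ be integers with $0\le c\le 8\chi-1$, and put $N=(2\chi-1)\mathbb{CP}^2\#(10\chi-c-1)\overline{\mathbb{CP}}{}^2$.*

*(a) Let $p,q\ge0$, with $q\le1$ if $(c,\chi)=(1,1)$. There is an irreducible symplectic 4-manifold with $\pi_1=\mathbb Z_p\oplus\mathbb Z_q$ and $(c_1^2,\chi_h)=(c,\chi)$.*

*(b) If $\chi=1$, $c\ne1$ and $p\ge1$, then $N\#L_p$ has the $\infty$-property.*

*(c) If $\chi\ge2$, then $N\#L_{p,q}$ has the $\infty^2$-property for all $p,q\ge1$. So does $2\chi\,\mathbb{CP}^2\#(10\chi-c)\overline{\mathbb{CP}}{}^2\#(S^1\times S^3)$.*

This contains the main theorem of Torres [To1]. His statement omits $(1,1)$, and in (c) it allows only $L_{1,1}$, $L_p$, and $L_{q,q}$ with $q$ an odd prime.

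**Previous work.** The simply connected geography in this range was completed in [ABBKP] and [AP]. The only proof of Torres's statement that I know is his own. It imports the telescoping triples of [ABBKP, To2], a table of sixteen manifolds with $\chi_h=2$, and based meridians and push-offs for tori in $T^4$, $\Sigma_2\times T^2$ and $\Sigma_2\times\Sigma_2$ [BK, FPS]. It also imports the long fundamental group computation behind the Akhmedov–Park exotic $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ [AP]. Later work extends the range for finite cyclic groups [BSS] and treats signature zero [Ba].

**What is new.**

1. The manifolds with $\chi_h=1$, including an exotic $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$, are constructed here in full. Their groups are found by killing one curve at a time. Base points matter in just one step, which is done with a Dehn twist.
2. One two-step construction reaches all larger $\chi_h$. It only has to produce cyclic groups.
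3. A knot in a lens space gives the second cyclic factor and both infinite families. It also gives the fundamental class in $H_4(\pi_1)$ that $L_{q,q}$ requires, which the construction in [To1] does not (see the remark in §6).

**Borrowed ideas.** The blocks $P_k$ below come from [Go, BK, AP]. In particular, the use of a braided torus is due to Akhmedov and Park. The product tori are those of [BK], and the Dehn twist step is a geometric form of a commutator cancellation in [BK, FPS]. Summing pieces with small abelian groups along tori follows [ABBKP]. The infinite families use the operations of [FS] and [FPS]. For $k=1$, a surface as in Proposition 3(ii) is the subject of the recent preprint [Pr], which also arranges its surgeries in a cancellation sequence.

## 2. Tools

**Sums** [Go]. Two symplectic 4-manifolds can be summed along symplectic surfaces of square zero and equal genus $g\ge1$, after rescaling one form. Any orientation-preserving identification and any framings may be used. The two exteriors are joined by a *neck*, the symplectic product of the surface and an annulus. The sum has $\sigma=\sigma_1+\sigma_2$ and $e=e_1+e_2+4g-4$.

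**Luttinger surgery** [ADK]. Let $T$ be a Lagrangian torus with meridian $\mu$. Let $\lambda$ be an essential simple curve on $T$, identified with its Lagrangian push-off. The *$p$-surgery along $\lambda$* reglues $T^2\times D^2$ so as to kill $\mu\lambda^p$. The result is symplectic, with the same form away from $T$ and the same $e$ and $\sigma$. For a product of curves, the Lagrangian framing is the product framing.

**Minimality.** Smooth and symplectic minimality agree [Ta1, Li], and Luttinger surgery preserves minimality [HL]. By [Us], a sum of two minimal manifolds is minimal. So is a sum in which neither summand is an $S^2$-bundle and every symplectic $(-1)$-sphere in a summand meets the gluing surface. A minimal symplectic 4-manifold with residually finite fundamental group is irreducible [HaK].

**Fundamental groups.** A loop *dies* in a space if it is null-homotopic there. A family of disjoint surfaces is *negligible* if all its meridians die in the complement of the family. The complement then has the same group as the manifold. A $p$-surgery on a member simply kills $\lambda^p$, and the remaining members stay negligible.

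A negligible Lagrangian torus meets an immersed sphere exactly once, so it is nonzero in real homology. It therefore becomes symplectic after a small perturbation of the form [Go, Lemma 1.6].

Call a torus *dual* to a member of a family if it meets that member transversally once and misses the others. The boundary of a punctured torus is a commutator, which gives:

**(D)** *If a nonseparating circle on a dual torus dies in a space containing the complement of the family, then the corresponding meridian dies there too.*

**Product tori.** Let $\Sigma$ have genus two, with standard curves $a_1,b_1,a_2,b_2$. Let $B$ be a closed surface with standard curves $x_j,y_j$. For $\xi\in\{x_j,y_j\}$, the Lagrangian tori $a_i\times\xi\subset\Sigma\times B$ are disjoint if each uses its own parallel copy of $a_i$. The torus $b_i\times\xi^*$ is dual to $a_i\times\xi$, where $\xi^*$ is a parallel copy of the standard curve crossing $\xi$. The fibres $\Sigma\times\{\mathrm{pt}\}$ over the connected set $B-\bigcup(x_j\cup y_j)$ are all isotopic in the complement of the tori. So (D) gives:

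**(P)** *If $b_i$, on one of these fibres, dies, then the meridians of all the tori $a_i\times\xi$ die.*

This remains true if finitely many of these fibres are removed.

## 3. Four blocks

Let $F=\mathbb R^2/\mathbb Z^2$ have coordinates $(s,t)$. Write $u$ for a circle $t=\text{const}$ and $v$ for a circle $s=\text{const}$. Let $B$ be a sphere or a torus, give $F\times B$ a product form, and put $S=\{0\}\times B$.

**Adding a handle to $S$.** Take a complex coordinate $w$, $|w|<2$, on part of $B$, and let $D=\{|w|\le\frac12\}$. For $d\in\{1,2\}$ put
$$C=\{((s,d\cdot t),f(t)) : s,t\in\mathbb R/\mathbb Z\}\subset F\times \operatorname{int}D .$$
For $d=1$ take $f=0$. For $d=2$ take a loop $f$ with $f(t+\frac12)\ne f(t)$ for all $t$, equal to $0$ near $t=0$ and to $-\frac14$ near $t=\frac12$. Then $C$ is an embedded torus of square zero. It is symplectic because $f$ depends on only one variable.

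Blow up the point $(0,-\frac14)\in S$, which also lies on $C$ if $d=2$. If $d=1$, blow up the point $((\frac12,\frac12),0)\in C$ as well. In both cases the squares of $S$ and $C$ drop by one, and their proper transforms meet only at $(0,0)$.

Put $z=(t-is)/\delta$, where $\delta$ is so small that $w$ is locally constant on the part of $C$ over $|t|\le2\delta$. Smooth the intersection point by
$$zw=\varepsilon\rho(|z|^2+|w|^2).\tag{1}$$
Here $\rho\ge0$ is a nonincreasing cutoff with small support, equal to $1$ near $0$, and $\varepsilon>0$ is tiny. The result is a symplectic surface of square zero. Its genus has gone up by one, at the cost of $3-d$ blow-ups.

Define blocks $P_k$, each containing a genus two surface $\Sigma$ of square zero, as follows.

- $P_0=\Sigma\times T^2$.
- For $k=1,2$, take $B=T^2$ and add one handle with $d=3-k$.
- For $k=3,4$, take $B=S^2$ and add two handles in disjoint charts, the first with $d=1$ and the second with $d=5-k$.

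Then $e(P_k)=k$ and $\sigma(P_k)=-k$. For $k\ge2$ an exceptional sphere meets $\Sigma$ once, so $\Sigma$ is negligible.

**Lemma 1.** *Let $1\le k\le4$.*

*(a) Every symplectic $(-1)$-sphere in $P_k$ meets $\Sigma$.*

*(b) There is a torus of square $-1$ that lies over $D$ and misses $\Sigma$.*

*(c) For $k=3,4$, the surface $\Sigma$ has standard curves such that $a_1,a_2$ form a basis of $\pi_1P_k=\mathbb Z^2$, while $b_1=1$ and $b_2=a_1^{6-k}$.*

*Proof.* (a) Spherical classes are spanned by the exceptional classes $E_i$ and, if $B=S^2$, by $S$. Those with square $-1$ and $c_1=1$ are the $E_i$ and, if $B=S^2$, the $S-E_i$. Each pairs positively with $\Sigma$.

(b) The proper transform of $C$ has square $-1$. So it has a normal push-off with a single negative zero, given by $w=-\eta\bar z$ in the smoothing ball, with $\eta>0$ small. On this push-off $zw=-\eta|z|^2$, so (1) never holds.

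(c) The two handles have bases $(u_1,v_1)\mapsto(u,v)$ and $(u_2,v_2)\mapsto(u,(5-k)v)$. Realize the symplectic basis $(v_1,\ u_2-u_1,\ u_2,\ v_1+v_2)$ of $H_1\Sigma$ by standard curves $(a_1,b_1,a_2,b_2)$. ∎

Now let $k=1,2$. Choose standard curves $a_1,b_1\subset B-D$ that cross at $w=1$ and otherwise miss the real segment $[0,1]$. Regard them as curves on $S$. Let $a_2=u_0\times\{0\}$, where $u_0$ is the $u$-circle through $z=1$. Let $b_2$ be the curve $s=\frac14$ on $C$. These are standard curves on $\Sigma$. The group $\pi_1P_k=\mathbb Z^4$ has basis $a_1,b_1,u,v$, with $a_2=u$ and $b_2=v^d$.

Let $u'=\{t=\frac12\}$ and $v'=\{s=\frac12\}$. Let $b_1',b_1''$ be disjoint parallel copies of $b_1$ that miss $D\cup[0,1]$. The Lagrangian tori
$$\Lambda_1=v'\times b_1',\qquad \Lambda_2=u'\times b_1''$$
miss each other and $\Sigma$. Put $P^\circ=P_k-(\Sigma\cup\Lambda_1\cup\Lambda_2)$.

The surface $\Sigma$ meets the real square $0\le z,w\le1$ in an arc $\gamma$ from $(1,0)$ to $(0,1)$. Let $\Gamma=a_1\cup b_1\cup\gamma\cup a_2\subset\Sigma$. Base the loops $a_1,b_1,a_2$ at $(0,1)$ within this graph.

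**Lemma 2.** *For a suitable push-off of $\Sigma$ into $P^\circ$, the loop $[a_2,b_1]$ dies in $P^\circ$, and $[a_2,a_1]$ is freely homotopic to a meridian of $\Lambda_1$.*

*Proof.* Shrink the square linearly to its corner $(1,1)$. Carry the loops along as $u_0\times\{r\}$ and $\{r\}\times(a_1\cup b_1)$, for $0\le r\le1$. Along this motion in the square, $zw-\varepsilon\rho$ strictly increases. So $\Gamma$ leaves $\Sigma$ in a nowhere tangent direction and then stays in $P^\circ$. Its initial direction extends to a framing of $\Sigma$, because $H^1\Sigma\to H^1\Gamma$ is onto.

At the end, the three loops are the coordinate loops $u_0,a_1,b_1$ through $(1,1)$. The torus $u_0\times b_1$ lies in $P^\circ$, and the torus $u_0\times a_1$ is dual to $\Lambda_1$. ∎

## 4. The line $\chi_h=1$

**Proposition 3.** *For $1\le k\le8$ there is a minimal symplectic manifold $Y_k$ with $\chi_h=1$ and $\sigma=-k$. It contains, disjointly, Lagrangian tori $T_1,T_2$ (only $T_1$ if $k=7$), a symplectic genus two surface $\Sigma'$ of square zero, and a torus of square $-1$. Moreover:*

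*(i) The $T_i$ form a negligible family. The group $\pi_1Y_k$ is free abelian, with a basis consisting of one simple curve $\lambda_i$ on each $T_i$.*

*(ii) After 1-surgery on each $T_i$ along $\lambda_i$, the complement of $\Sigma'$ is simply connected.*

*Proof.* Each $Y_k$ is a sum $P_i\#_\Sigma P_j$ with $i+j=k$, matching standard curves and possibly followed by Luttinger surgeries. So $e=k+4$ and $\sigma=-k$. Minimality follows from Lemma 1(a) and §2, and Lemma 1(b) gives the torus of square $-1$. Let $\Sigma'$ be a parallel copy of $\Sigma$ in the neck. Let $W$ be the complement in $Y_k$ of $\Sigma'$ and the $T_i$. Below, "dies" means "dies in $W$".

**Case $k\le4$.** Form $P_0\#_\Sigma P_k$, using the framing of Lemma 2 if $k\le2$. Let $x,y$ be the standard curves of the torus factor of $P_0$. Do 1-surgery on $a_1\times x$ along $a_1$, and on $a_2\times y$ along $a_2$. Keep the other two product tori:
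$$T_1=a_2\times x,\quad\lambda_1=x,\qquad T_2=a_1\times y,\quad\lambda_2=y .$$
By (P) and the two surgeries,
$$\text{if } b_i \text{ dies, then } a_i \text{ dies.}\tag{2}$$
If $k\le2$, also do 1-surgery on $\Lambda_1$ along $v'$ and on $\Lambda_2$ along $b_1''$.

We claim that every loop on the $P_k$ side dies. For $k=3,4$, Lemma 1(c) and (2) kill $b_1,a_1,b_2,a_2$ in that order, which proves the claim. For $k=1,2$ there are three steps.

*Step 1: the meridian of $\Lambda_1$ dies.* Choose the copy of $a_2$ used in $T_1$ to miss $\Gamma$. Choose the copy of $a_1$ used in $a_1\times x$ to meet $\Gamma$ just once, on $b_1$. The surgery on $a_1\times x$ amounts to cutting along $\Sigma\times x$ and regluing by a Dehn twist about that copy of $a_1$ [ADK].

Carry $\Gamma$ through the fibres over a parallel copy of $y$. It misses $T_1$ and both tori over $y$, crosses $\Sigma\times x$ once, and returns twisted. The twist fixes $a_2$ and multiplies $b_1$ by $a_1^{\pm1}$. By Lemma 2 the loop $[a_2,b_1]$ dies, and therefore so does its twisted image. Thus $a_2$ commutes in $\pi_1W$ with $b_1$ and with a product of $b_1$ and $a_1^{\pm1}$. So $[a_2,a_1]$ dies, and by Lemma 2 this is a meridian of $\Lambda_1$.

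*Step 2: the meridians of $\Sigma$ and $\Lambda_2$ die.* The surgery on $\Lambda_1$ now kills the push-offs of its curve $v'$. The torus $F\times\{w\}$, with $w$ next to $b_1'$, is dual to $\Sigma$. The torus $v\times a_1$, with $v$ next to $v'$, is dual to $\Lambda_2$. Each contains one of these push-offs, so (D) applies.

*Step 3.* The map $\pi_1P^\circ\to\pi_1W$ therefore factors through $\pi_1P_k=\mathbb Z^4$. The surgeries on the $\Lambda_i$ kill $v$ and $b_1$. So $b_2=v^d$ dies, and (2) kills $a_1$ and $a_2=u$. This proves the claim.

For every $k\le4$, the claim and (P) show that $\pi_1\Sigma$, the meridian of $\Sigma$ and the meridians of all the tori die. Killing these and the $P_k$ side makes every surgery relation vacuous. By van Kampen's theorem,
$$\pi_1W=\pi_1(P_0-\Sigma')/\pi_1\Sigma=\pi_1(T^2-\mathrm{pt}),$$
the free group on $x,y$. Restoring $\Sigma'$ kills $[x,y]$, which gives (i). The surgeries on $T_1,T_2$ kill $x,y$, which gives (ii).

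In the remaining cases both blocks contain an exceptional sphere meeting $\Sigma$ once. These join to a sphere that meets $\Sigma'$ once and can be taken to miss the $T_i$. So the meridian of $\Sigma'$ dies. It therefore suffices to compute $\pi_1Y_k$ and to kill the meridians of the $T_i$ in $W$.

**Case $k=5,6$.** Let $Y_k=P_2\#_\Sigma P_{k-2}$. Since $\pi_1P_2=H_1\Sigma$, we have $\pi_1Y_k=\pi_1P_{k-2}$, with basis $a_1,a_2$. In $P_2$ take $T_1=v'\times a_1'$ and $T_2=u'\times a_1''$, where $a_1',a_1''\subset B-D$ are disjoint parallel copies of $a_1$. They carry $\lambda_1=a_1$ and $\lambda_2=u=a_2$. Their duals are $u\times b_1$ and $v\times b_1$. The circle $b_1$ on either dual slides to the neck, because $F-(u'\cup v')$ is connected. It then dies in $P_{k-2}$, so (D) applies.

**Case $k=7,8$.** Let $Y_k=P_4\#_\Sigma P_{k-4}$. By Lemma 1(c), $\pi_1Y_k$ is the free abelian group on $a_1,a_2$ modulo $a_1^2=a_1^{10-k}$. So it has basis $a_2$ if $k=7$, and basis $a_1,a_2$ if $k=8$.

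Let $a_3$ be a band sum of $a_1$ and $a_2$ that misses $a_2$ and crosses $b_1$ once. In the neck $\Sigma\times S^1\times I$ take $T_1=a_3\times S^1$, with $\lambda_1=a_3$. If $k=8$, also take $T_2=a_2\times S^1$, with $\lambda_2=a_2$.

The annulus $b_1\times I$ meets $T_1$ once and misses $T_2$. Both its ends die in the blocks, so the meridian of $T_1$ dies. If $k=8$, represent $b_2a_1^{-2}$ by a loop $\ell$ crossing $a_2$ once. Both ends of $\ell\times I$ die. This singular annulus meets $T_2$ once, and its other punctures are meridians of $T_1$. So the meridian of $T_2$ dies. ∎

The torus of square $-1$ misses everything we modify from now on. It therefore survives in every manifold below.

## 5. Geography

A *$q$-pair* is a minimal symplectic manifold $X$ with $\pi_1X=\mathbb Z_q$, together with a negligible symplectic torus $T$ of square zero such that $\pi_1T\to\pi_1X$ is onto. Then $\pi_1T$ has a basis $y,a$ in which $y$ generates $\pi_1X$ and $a$ dies.

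**Proposition 4.** *Let $0\le c\le8\chi-1$ and $q\ge0$. If $\chi\ge2$ or $q=0$, there is a $q$-pair with $(c_1^2,\chi_h)=(c,\chi)$.*

*Proof.* Write $8\chi-c=8m+k$ with $1\le k\le8$, and put $n=\chi-1-m$. Then $m,n\ge0$.

*First we build a pair with $\chi_h=n+1$ and $\sigma=-k$.* If $n=0$, do 1-surgery on $T_2\subset Y_k$ along $\lambda_2$ (nothing if $k=7$), and make $T_1$ symplectic. This gives a 0-pair, which we call $Y_k'$.

If $n\ge1$, do the surgeries of Proposition 3(ii), and sum along $\Sigma'$ with $\Sigma\times B$, where $B$ has genus $n$. The sum has group $\pi_1B$, and its product tori are negligible by (P). Do $q$-surgery on $a_1\times x_1$ along $x_1$, and 1-surgery on every other $a_1\times\xi$ along $\xi$. Make $T=a_2\times x_1$ symplectic. This gives a $q$-pair for any $q$, and it finishes the case $m=0$.

*Next we add $m$ copies of $Y_8'$.* Given two 0-pairs, sum them along their tori, matching the dying curve of the second with the curve $ay^q$ of the first. The sum is minimal and has group $\mathbb Z^2/\langle a,ay^q\rangle=\mathbb Z_q$. A parallel torus in the neck carries this group. It is negligible, because its meridian and the two old meridians bound a pair of pants. So the sum is a $q$-pair, and $\chi_h$ and $\sigma$ add.

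Start from the 0-pair of the first step and add $Y_8'$ in this way $m$ times, using the parameter $0$ in all sums but the last. ∎

**Knots in lens spaces.** For $p\ge0$ let $M=L(p,1)$, where $L(0,1)=S^1\times S^2$ and $L(1,1)=S^3$. Fix a null-homologous fibred knot $J_0\subset M$ of genus one. For example, take the binding of a Hopf stabilization of the annular open book of $M$. For a $q$-pair $(X,T)$ and a knot $J\subset S^3$, put
$$X(J)=(X-\nu T)\ \cup\ S^1\times\big(M-\nu(J_0\#J)\big).$$
The gluing sends the circle factor to $y$, the meridian of the knot to $a^{\pm1}$, and its Seifert longitude to the meridian $\mu$ of $T$.

This is a sum along tori with the product of $S^1$ and the 0-surgery on $J_0\#J$. So it has the same $e$ and $\sigma$ as $X$. If $J$ is fibred, that product is aspherical and has a Thurston symplectic form for which the gluing torus is symplectic, as in [FS]. In that case $X(J)$ is minimal symplectic.

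The group of $X-\nu T$ is the group of its boundary modulo $y^q,a,\mu$. Since $J_0$ dies in $M$, van Kampen's theorem gives
$$\pi_1X(J)=\mathbb Z_q\times\pi_1M=\mathbb Z_q\oplus\mathbb Z_p .$$

**Proof of (a).** If $\chi\ge2$ or $q=0$, take $X(J)$ with $J$ the unknot. Otherwise $\chi=1$. Then do $p$-surgery along $\lambda_1$ and $q$-surgery along $\lambda_2$ in $Y_{8-c}$. If $c=1$ here, then $q=1$ and the second surgery is omitted. All these manifolds are minimal symplectic with finitely generated abelian group, hence irreducible. ∎

## 6. Homeomorphism types

For (c) we use the manifolds $X(J)$, with $p,q\ge1$ or $(p,q)=(1,0)$.

For (b), let $Y$ be the result of $p$-surgery on $T_2\subset Y_{8-c}$ along $\lambda_2$, so that $\pi_1Y=\mathbb Z\lambda_1\oplus\mathbb Z_p$. For $n\ge1$, let $X_n$ be obtained by regluing the neighbourhood of $T_1\subset Y$ so as to kill $\mu^n\lambda_1$. Since $T_1$ is negligible, $\pi_1X_n=\mathbb Z_p$. The manifold $X_1$ comes from a Luttinger surgery, so it is minimal symplectic.

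We use three results about closed oriented smooth 4-manifolds with fundamental group $G$.

- Two such manifolds with nonspin universal covers become diffeomorphic after adding copies of $S^2\times S^2$ if they have the same signature and the same fundamental class in $H_4(G)/\mathrm{Aut}(G)$ ([Kr]; see also [Da]).
- If $G$ is finite, $V\#r(S^2\times S^2)$ is homeomorphic to $V'\#r(S^2\times S^2)$, and $V$ has an $S^2\times S^2$ summand, then $V$ is homeomorphic to $V'$ [HK].
- If $G=\mathbb Z$ and $b_2-|\sigma|\ge6$, the manifold is homeomorphic to the connected sum of $S^1\times S^3$ and a simply connected manifold [HT].

For $(p,q)=(1,0)$ we have $b^+=2\chi$ and $b^-=10\chi-c$, so $b_2-|\sigma|=4\chi\ge8$. The torus of square $-1$ makes the form odd. The third result and Freedman's theorem [Fr] give the stated type.

Now let $G$ be finite. The torus of square $-1$ has cyclic image in $G$; in $X(J)$ this holds because it lies in $X-\nu T$. A cyclic group has $H_2=0$, so the class of this torus is spherical. Hence the universal cover is not spin.

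The model $N\#L_{p,q}$ also has nonspin universal cover, and it has the same $e$ and $\sigma$. It has the summand $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2\cong(S^2\times S^2)\#\overline{\mathbb{CP}}{}^2$. By the first two results, it remains only to compare fundamental classes. For $X_n$ there is nothing to check, since $H_4(\mathbb Z_p)=0$.

The model has the class of $S^1\times M\to B\mathbb Z_q\times B\mathbb Z_p$, because surgery on a loop is a bordism over $BG$. Since $J_0\#J$ dies in $M$, we may take the map $M\to B\mathbb Z_p$ to be constant near this knot. Then $X(J)$ has a classifying map that equals the product map on $S^1\times(M-\nu(J_0\#J))$ and sends $X-\nu T$ into $B\mathbb Z_q\times\mathrm{pt}$. So the two classes agree, up to sign, in $H_4(BG,B\mathbb Z_q\times\mathrm{pt})$. The group $H_4(BG)$ injects into this one, since $H_4(\mathbb Z_q)=0$. Inverting $\mathbb Z_q$ corrects the sign if necessary.

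Thus every $X_n$ and every $X(J)$ has the required homeomorphism type.

**Remark.** For $q\ge2$ the class of $L_{q,q}$ is nonzero, by the Künneth formula. The examples with group $\mathbb Z_q^2$ in the proof of the main theorem of [To1] are unions of a simply connected torus exterior and a product $S^1\times M'$, where $M'$ is a 3-manifold. Their classifying maps factor through the 3-complex $M'/\partial M'$, so their class is zero. They therefore realize a homeomorphism type different from $N\#L_{q,q}$.

## 7. Smooth structures

For a real cohomology class $\kappa$ with $\kappa^2=2e+3\sigma$, let $SW(\kappa)$ be the sum of the Seiberg–Witten invariants of the spin$^c$ structures with first Chern class $\kappa$. Call $\kappa$ *basic* if $SW(\kappa)\ne0$.

If $b^+>1$, there are finitely many basic classes. If $b^+=1$ and $b_1=0$, then $SW$ depends on a chamber, specified by a component of the positive cone. It is bounded by the wall-crossing formula, and $\max|SW|$ does not depend on the chamber. See [GS] for these facts and for the adjunction inequality. We also use the following.

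**(T)** [Ta1, LL] Let $(X,\omega)$ be symplectic with canonical class $K$. If $b^+=1$, use the chamber determined by $\omega$. Then $SW(K)=\pm1$, and every other basic class satisfies $(K-\kappa)\cdot\omega>0$. If $X$ is minimal, then also $(K-\kappa)^2\ge0$. Indeed, $(K-\kappa)/2$ is represented by disjoint embedded pseudoholomorphic curves with multiplicities, and only exceptional spheres among them can have negative square.

**(R)** Suppose a manifold is not minimal, and $\kappa$ is basic. Then there is a class $\kappa'$ with $|SW(\kappa')|=|SW(\kappa)|$ and $(\kappa-\kappa')^2<0$. Indeed, reflection in a $(-1)$-sphere is induced by a diffeomorphism, preserves the chamber, and moves every characteristic class.

All our manifolds have $b^-\ge2$ and contain a torus of square $-1$. With the orientation reversed, the adjunction inequality forces $SW=0$. So any symplectic form on them induces the given orientation. Since $\sigma<0$, all diffeomorphisms between them preserve orientation.

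**Proof of (c).** Let $(Z,\omega)$ be $X(J)$ for the unknot, with canonical class $K$. It is minimal and has $b^+\ge3$. Let $T'$ be a parallel copy of $T$ in its neck, so that $\omega\cdot T'>0$. Then $X(J)$ is the Fintushel–Stern knot surgery on $T'\subset Z$ with the knot $J$. With $\mathcal{SW}=\sum SW(\kappa)e^\kappa$, the knot surgery formula states
$$\mathcal{SW}_{X(J)}=\pm\,\mathcal{SW}_Z\cdot\Delta_J(e^{2T'})\tag{3}$$
([FS]; for arbitrary fundamental group it follows from [MT, Ta2]). Let $\alpha t^g$ be the top term of the symmetrized Alexander polynomial $\Delta_J$.

*Every $X(J)$ is minimal.* By (T) and (3), the class $K+2gT'$ is basic. Every basic class has the form $\kappa+2jT'$ with $\kappa$ basic for $Z$, and $\kappa\cdot T'=0$ by adjunction. Its difference from $K+2gT'$ therefore has square $(K-\kappa)^2\ge0$. Now apply (R).

*If $|\alpha|>1$, then $X(J)$ is not symplectic.* Suppose $\omega'$ is a symplectic form, perturbed so that $\omega'\cdot T'\ne0$. By (3), the terms of $\mathcal{SW}_{X(J)}$ on which $\omega'$ is largest have coefficients divisible by $\alpha$. This contradicts (T).

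*Unbounded $g$ gives infinitely many diffeomorphism types.* By (3), the two extreme basic classes on the line $K+\mathbb RT'$ differ by $rT'$ with $r\ge4g$. So the largest divisibility of a nonzero difference of basic classes is at least $4g$. This number is finite and is a diffeomorphism invariant.

Connected sums of $g$ trefoils are fibred, and give the irreducible symplectic family. Connected sums of $g$ copies of the knot $5_2$ have $\Delta=(2t-3+2t^{-1})^g$, and give the minimal nonsymplectic family. ∎

**Proof of (b).** The manifold $Y$ is minimal symplectic with $b^+=2$, and each $X_n$ has $b^+=1$. Their common torus exterior identifies $H^2(X_n;\mathbb R)$ isometrically with $T_1^\perp/\mathbb RT_1$, where $T_1^\perp\subset H^2(Y;\mathbb R)$. For every $n$, use the chamber of the symplectic form $\omega$ on $X_1$. The Morgan–Mrowka–Szabó formula [MMS], in the form given in [FPS, §2], states
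$$SW_{X_n}(\kappa)=SW_{X_1}(\kappa)+(n-1)\beta(\kappa).$$
Here $\beta(\kappa)$ is the sum of $SW_Y$ over the lifts of $\kappa$ to $T_1^\perp$, with suitable homology orientations.

The canonical class of $Y$ is a lift of the canonical class $K$ of $X_1$, because the two forms agree on the exterior. Since $T_1$ is Lagrangian, all lifts of $K$ pair equally with the form on $Y$. So (T) for $Y$ gives
$$\beta(K)=\pm1,\qquad\text{and}\qquad (K-\kappa)^2\ge0\ \text{ whenever }\beta(\kappa)\ne0.\tag{4}$$
In particular $\max|SW_{X_n}|\to\infty$, so infinitely many of the $X_n$ are pairwise nondiffeomorphic.

Put $A=\max|SW_{X_1}|\ge1$ and let $n>2A+1$. Then $|SW_{X_n}(\kappa)|>A$ exactly when $\beta(\kappa)\ne0$. By (4) and (R), applied to the class $K$, the manifold $X_n$ is minimal.

Suppose $X_n$ has a symplectic form $\omega'$. After changing its sign if necessary, it lies in the same component of the positive cone as $\omega$. Its canonical class $K'$ has $|SW_{X_n}(K')|=1$, so $\beta(K')=0$. Hence $K'\ne K$, and $K'$ is basic for $X_1$.

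By (T) for $X_1$, we have $(K-K')^2\ge0$ and $(K-K')\cdot\omega>0$. Since $b^+=1$, the light cone lemma gives $(K-K')\cdot\omega'>0$. But $K$ is basic for $X_n$, so (T) for $X_n$ gives $(K'-K)\cdot\omega'>0$. This is a contradiction.

So $X_n$ is minimal and nonsymplectic for all large $n$. Together with $X_1$, these manifolds give the $\infty$-property. ∎

## References

[ABBKP] A. Akhmedov, S. Baldridge, R. İ. Baykur, P. Kirk, B. D. Park, *Simply connected minimal symplectic 4-manifolds with signature less than −1*, J. Eur. Math. Soc. 12 (2010).

[ADK] D. Auroux, S. K. Donaldson, L. Katzarkov, *Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves*, Math. Ann. 326 (2003).

[AP] A. Akhmedov, B. D. Park, *Exotic smooth structures on small 4-manifolds with odd signatures*, Invent. Math. 181 (2010).

[Ba] R. İ. Baykur, *Small exotic 4-manifolds with signature zero*, arXiv:2611.39081.

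[BK] S. Baldridge, P. Kirk, *Constructions of small symplectic 4-manifolds using Luttinger surgery*, J. Differential Geom. 82 (2009).

[BSS] R. İ. Baykur, A. I. Stipsicz, Z. Szabó, *Smooth structures on four-manifolds with finite cyclic fundamental groups*, arXiv:2406.09007.

[Da] J. F. Davis, *The Borel/Novikov conjectures and stable diffeomorphisms of 4-manifolds*, arXiv:math/0406084.

[FPS] R. Fintushel, B. D. Park, R. J. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).

[Fr] M. H. Freedman, *The topology of four-dimensional manifolds*, J. Differential Geom. 17 (1982).

[FS] R. Fintushel, R. J. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[Go] R. E. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[GS] R. E. Gompf, A. I. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[HaK] M. J. D. Hamilton, D. Kotschick, *Minimality and irreducibility of symplectic four-manifolds*, Int. Math. Res. Not. (2006).

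[HK] I. Hambleton, M. Kreck, *Cancellation of hyperbolic forms and topological four-manifolds*, J. Reine Angew. Math. 443 (1993).

[HL] C.-I. Ho, T.-J. Li, *Luttinger surgery and Kodaira dimension*, Asian J. Math. 16 (2012).

[HT] I. Hambleton, P. Teichner, *A non-extended hermitian form over* $\mathbb Z[\mathbb Z]$, Manuscripta Math. 93 (1997).

[Kr] M. Kreck, *Surgery and duality*, Ann. of Math. 149 (1999).

[Li] T.-J. Li, *Smoothly embedded spheres in symplectic 4-manifolds*, Proc. Amer. Math. Soc. 127 (1999).

[LL] T.-J. Li, A.-K. Liu, *The equivalence between SW and Gr in the case where* $b^+=1$, Int. Math. Res. Not. (1999).

[MMS] J. W. Morgan, T. S. Mrowka, Z. Szabó, *Product formulas along* $T^3$ *for Seiberg–Witten invariants*, Math. Res. Lett. 4 (1997).

[MT] G. Meng, C. H. Taubes, *SW = Milnor torsion*, Math. Res. Lett. 3 (1996).

[Pr] *A symplectic genus 2 surface in an exotic* $\mathbb{CP}^2\#2\overline{\mathbb{CP}}{}^2$ *with simply connected complement*, preprint, arXiv:2612.00541.

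[Ta1] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994); *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995); *SW ⇒ Gr*, J. Amer. Math. Soc. 9 (1996).

[Ta2] C. H. Taubes, *The Seiberg–Witten invariants and 4-manifolds with essential tori*, Geom. Topol. 5 (2001).

[To1] R. Torres, *Geography and botany of irreducible non-spin symplectic 4-manifolds with abelian fundamental group*, Glasg. Math. J. 56 (2014); arXiv:0903.5503.

[To2] R. Torres, *Irreducible 4-manifolds with abelian non-cyclic fundamental group of small rank*, arXiv:0903.5500.

[Us] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006).
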